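\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\large\bf A short derivation of the Kazhdan--Lusztig polynomials\\ of fans, wheels and whirls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lu, Xie and Yang found closed formulas for the Kazhdan--Lusztig polynomials of fans, squares of paths, wheels and whirls, with the help of computer algebra. We prove all four formulas by hand. After sorting the flats by the spokes they contain, we check the palindromicity of the $Z$-polynomial with Vandermonde's identity and Lagrange inversion. The same calculation yields the $Z$-polynomials. We also derive the real-rootedness of all these polynomials from a single lemma.
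\end{abstract}

\emph{AMS Classification 2020:} 05B35, 05A15, 26C10

\section{Introduction}

Let $M$ be a loopless matroid with lattice of flats $L(M)$ and characteristic polynomial $\chi_M(t)$. Write $M|X$ and $M/X$ for the restriction to and the contraction by a flat $X$. Elias, Proudfoot and Wakefield \cite{EPW} defined the Kazhdan--Lusztig polynomial $P_M(t)$ by three conditions:
\begin{itemize}
\item $P_M(t)=1$ when $\rk M=0$;
\item $\deg P_M(t)<\frac12\rk M$ when $\rk M>0$;
\item $t^{\rk M}P_M(t^{-1})=\sum_{X\in L(M)}\chi_{M|X}(t)P_{M/X}(t)$.
\end{itemize}
Proudfoot, Xu and Young \cite{PXY} later introduced the $Z$-polynomial
\[
Z_M(t)=\sum_{X\in L(M)}t^{\rk X}P_{M/X}(t).
\]

We consider four families of rank $n$, identifying a graph with its cycle matroid. The \emph{fan} $F_n$ and the \emph{wheel} $W_n$ consist of a \emph{rim} on the vertex set $[n]=\{1,\dots,n\}$, a \emph{hub} $0$, and the \emph{spokes} $0i$ for $i\in[n]$. The rim is a path in $F_n$ and a cycle in $W_n$. The \emph{whirl} $W^n$ is the matroid whose independent sets are those of $W_n$ together with the edge set of the rim. The \emph{square of a path} $S_n$ has vertices $0,1,\dots,n$, two of which are adjacent when they differ by $1$ or $2$.\footnote{The introduction of the arXiv version of \cite{LXY} gives $S_n$ only $n$ vertices. The formula and the proof there refer to the graph on $n+1$ vertices, as here.}

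Our aim is a short proof of the following theorem of Lu, Xie and Yang. The formula for fans had been conjectured by Gedeon.

\begin{thm}[{\cite[Theorem 1.1]{LXY}}]\label{thm-kl}
With all sums taken over $0\le k\le\lfloor\frac{n-1}{2}\rfloor$, we have
\begin{align}
P_{F_n}(t)=P_{S_n}(t)&=\sum_k\frac1{k+1}\binom{n-1}{k,k,n-2k-1}t^k &&(n\ge1),\label{kl-fan}\\
P_{W_n}(t)&=\sum_k\Bigl(\frac{k+1}{n-k}+\frac{k}{n-k+1}-\frac{k}{n-k-1}\Bigr)\notag\\
&\qquad\qquad\times\binom{n}{k,k+1,n-2k-1}t^k &&(n\ge3),\label{kl-wheel}\\
P_{W^n}(t)&=\sum_k\frac{n}{n-k}\binom{n-1}{k,k,n-2k-1}t^k &&(n\ge3).\label{kl-whirl}
\end{align}
\end{thm}

The proof in \cite{LXY} converts the defining recursion into a functional equation for each of the fan, wheel and whirl families. A computer verifies a solution in radicals, and its coefficients are then identified through computer-generated recurrences and differential equations. Braden and Vysogorets \cite{BV} gave a simpler proof for fans, which rests on their deletion formula and its consequence for parallel connections. Ferroni and Vecchi \cite{FV} expressed the effect of relaxing a circuit-hyperplane in terms of uniform matroids. This reduces either of \eqref{kl-wheel} and \eqref{kl-whirl} to the other, but we know of no earlier proof of them that avoids the computer calculation.

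The proof given here uses no deletion formula, no formula for another family of matroids, and no computer. We insert the claimed polynomials in the sum defining $Z_M(t)$, evaluate the sum, and observe that it is palindromic. This criterion comes from \cite{PXY} (see also \cite[Theorem 2.2]{BV}), and it has been used in the same way by Ferroni and Larson \cite{FL} and by Cheng and Liu \cite{CL}. What makes it short here is that all the claimed polynomials are built from one array of numbers, which satisfies one Vandermonde identity. Since the sum is evaluated explicitly, a second theorem of \cite{LXY} is proved at the same time.

\begin{thm}[{\cite[Theorem 1.6]{LXY}}]\label{thm-z}
With all sums taken over $0\le k\le n$, we have
\begin{align}
Z_{F_n}(t)&=\sum_k\frac1{n+1}\binom{n+1}{k}\binom{n+1}{k+1}t^k &&(n\ge1),\label{z-fan}\\
Z_{W_n}(t)&=\sum_k\left(\binom nk^2-\frac2n\binom n{k-1}\binom n{k+1}\right)t^k &&(n\ge3),\label{z-wheel}\\
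Z_{W^n}(t)&=\sum_k\binom nk^2t^k &&(n\ge3).\label{z-whirl}
\end{align}
\end{thm}

Gedeon, Proudfoot and Young \cite{GPY} conjectured that $P_M(t)$ always has only negative zeros. This fails in general \cite{CL}, but it holds for the present families, and we shorten that proof as well. For real-rooted polynomials $p$ and $q$ with zeros $u_1\ge u_2\ge\cdots$ and $v_1\ge v_2\ge\cdots$ respectively, write $q\preceq p$ if $\deg p-\deg q\in\{0,1\}$ and $u_1\ge v_1\ge u_2\ge v_2\ge\cdots$.

\begin{thm}[{\cite[Theorems 1.4 and 1.7]{LXY}}]\label{thm-roots}
Every zero of each polynomial in Theorems \ref{thm-kl} and \ref{thm-z} is real and negative. Moreover, $P_{F_n}(t)\preceq P_{F_{n+1}}(t)$ for $n\ge3$.
\end{thm}

Section \ref{sec-2} contains the palindromicity criterion and the description of the flats. Section \ref{sec-3} evaluates the sums that will be needed. Theorems \ref{thm-kl} and \ref{thm-z} are proved together in Section \ref{sec-4}, and Theorem \ref{thm-roots} in Section \ref{sec-5}.

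\section{Graphic matroids}\label{sec-2}

In this section we reduce the problem to a summation over sets of spokes. We use three basic facts from \cite[Section 2]{EPW}: the polynomial $P_M$ depends only on $L(M)$, so parallel elements may be ignored; $P_{M\oplus M'}=P_MP_{M'}$; and $P_M(0)=1$, so $P_M=1$ whenever $\rk M\le2$.

Call a polynomial $q$ \emph{$n$-palindromic} if $t^nq(t^{-1})=q(t)$. The following criterion is due to Proudfoot, Xu and Young \cite{PXY}, and we recall its proof.

\begin{lem}\label{lem-crit}
Let $M$ be a loopless matroid of rank $n\ge1$, and let $p$ be a polynomial of degree less than $n/2$. If
\[
\widetilde Z(t)=p(t)+\sum_{\emptyset\ne X\in L(M)}t^{\rk X}P_{M/X}(t)
\]
is $n$-palindromic, then $P_M=p$ and $Z_M=\widetilde Z$.
\end{lem}

\begin{proof}
M\"obius inversion gives $\sum_{X\le Y}\chi_{(M|Y)/X}(t)=t^{\rk Y}$ for every flat $Y$. The defining recursion therefore yields
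\[
t^nZ_M(t^{-1})=\sum_Xt^{\rk(M/X)}P_{M/X}(t^{-1})=\sum_{X\le Y}\chi_{(M|Y)/X}(t)P_{M/Y}(t)=Z_M(t).
\]
Hence $P_M-p=Z_M-\widetilde Z$ is $n$-palindromic and has degree less than $n/2$, so it is zero.
\end{proof}

Now let $G$ be $F_n$ or $W_n$, and let $A\subseteq[n]$, with $A\ne\emptyset$ if $G$ is a wheel. Deleting the vertices of $A$ from the rim leaves disjoint paths, which we call the \emph{gaps} of $A$. Let $m_1,\dots,m_r\ge1$ be their numbers of vertices. The next lemma rearranges the description of the flats used in \cite{LXY}.

\begin{lem}\label{lem-flats}
The flats of $G$ whose set of spokes is $\{0i:i\in A\}$ contribute
\begin{equation}\label{eq-flats}
t^{|A|}\prod_{i=1}^r\ \sum_{j=0}^{m_i-1}\binom{m_i-1}{j}t^jP_{F_{m_i-j}}(t)
\end{equation}
to the sum defining $Z_G(t)$.
\end{lem}

\begin{proof}
An edge set $X$ is a flat exactly when it contains every edge whose ends are connected in $X$. So in a flat with the given spokes, the component of the hub has vertex set $\{0\}\cup A$. Such a flat contains all rim edges with both ends in $A$, none with exactly one end in $A$, and some set of edges of the gaps. The gaps are paths, so every such set gives a flat.

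If $j_i$ of the $m_i-1$ edges of the $i$th gap are chosen, the flat has rank $|A|+j_1+\dots+j_r$. Contracting it merges $A$ with the hub and shortens the $i$th gap to a path on $m_i-j_i$ vertices. Up to parallel edges, the result consists of the fans $F_{m_i-j_i}$ glued at their hubs, and its matroid is their direct sum. Summing over all choices gives \eqref{eq-flats}.
\end{proof}

\section{Binomial sums and generating functions}\label{sec-3}

This section contains two elementary summations, neither of which involves matroids. Throughout, $\binom xy=0$ unless $0\le y\le x$. For $n\ge1$ and integers $a,b$, put
\[
c_n(a,b)=\binom na\binom{n-1-a}{b}.
\]
This equals $\dfrac{n!}{(n-a)\,a!\,b!\,(n-1-a-b)!}$ if $a,b\ge0$ and $a+b\le n-1$, and it is zero otherwise. Define
\begin{align*}
f_n(t)&=\frac1n\sum_k\bigl(c_n(k,k)+c_n(k,k+1)\bigr)t^k,\\
w_n(t)&=\sum_k\bigl(c_n(k,k)+c_n(k-1,k+1)-c_n(k+1,k-1)\bigr)t^k,\\
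v_n(t)&=\sum_kc_n(k,k)t^k.
\end{align*}
All three have degree less than $n/2$, and all three equal $1$ for $n\le2$. For $n\ge2$ and $0\le k<n/2$, the numbers $c_n(k,k)$, $c_n(k,k+1)$, $c_n(k-1,k+1)$ and $c_n(k+1,k-1)$ are $\binom{n}{k,k+1,n-2k-1}$ times
\[
\frac{k+1}{n-k},\qquad\frac{n-2k-1}{n-k},\qquad\frac{k}{n-k+1},\qquad\frac{k}{n-k-1},
\]
respectively. Thus $f_n$, $w_n$ and $v_n$ are the right-hand sides of \eqref{kl-fan}, \eqref{kl-wheel} and \eqref{kl-whirl}.

\begin{lem}\label{lem-vdm}
For integers $n\ge1$, $a\le n-1$ and $b$, we have
\[
\sum_{j=0}^{n-1}\binom njc_{n-j}(a-j,b-j)=\binom na\binom{n-1}b.
\]
\end{lem}

\begin{proof}
Both sides vanish if $a<0$. Otherwise the $j$th term is $\binom na\binom aj\binom{n-1-a}{b-j}$, and Vandermonde's identity applies.
\end{proof}

The second summation concerns the Narayana polynomials
\[
N_m(t)=\frac1m\sum_{k=0}^{m-1}\binom mk\binom m{k+1}t^k .
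\]
Give a set $A$ with gaps of sizes $m_1,\dots,m_r$ the weight $t^{|A|}N_{m_1}(t)\cdots N_{m_r}(t)$. The two identities below are in essence known counts of noncrossing partitions of types $A$ and $B$ \cite{Kre,Rei}. We prove them directly, using the marking argument of \cite[Proposition 3.4]{LXY} for the cycle.

\begin{lem}\label{lem-gf}
On a path with $n$ vertices, the total weight of all subsets $A$ is $N_{n+1}(t)$. On a cycle with $n$ vertices, the total weight of all nonempty subsets $A$ is
\[
Y_n(t)=\sum_{k=1}^n\binom nk\binom{n-1}{k-1}t^k.
\]
\end{lem}

\begin{proof}
Let $g$ be the formal power series in $u$ defined by $g=u(1+g)(1+tg)$. For any power series $H$ and $n\ge1$, Lagrange inversion \cite[Section 5.4]{Sta} gives
\begin{equation}\label{eq-lag}
n[u^n]H(g)=[z^{n-1}]\,H'(z)(1+z)^n(1+tz)^n.
\end{equation}
Taking $H(z)=z$ shows that $g=\sum_{m\ge1}N_m(t)u^m$.

Let $u$ count vertices. Call an element of $A$, together with the gap that immediately follows it if there is one, an \emph{arc}. Arcs have generating function $\beta=tu(1+g)$. The equation for $g$ says that $\beta(1+tg)=tg$, that is,
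\[
\frac1{1-\beta}=1+tg.
\]

A subset of a path is described by an optional initial gap followed by a sequence of arcs. So the generating function is $(1+g)/(1-\beta)=(1+g)(1+tg)=g/u$, in which the coefficient of $u^n$ is $N_{n+1}(t)$.

A nonempty subset of a cycle is described by the arc containing the vertex $1$, with that vertex marked, followed by a sequence of arcs. So the generating function is
\[
\frac{u\,\partial\beta/\partial u}{1-\beta}=u\frac{\partial}{\partial u}\log(1+tg).
\]
By \eqref{eq-lag} with $H(z)=\log(1+tz)$, the coefficient of $u^n$ is
\[
t\,[z^{n-1}](1+z)^n(1+tz)^{n-1}=Y_n(t).\qedhere
\]
\end{proof}

\section{Kazhdan--Lusztig polynomials and $Z$-polynomials}\label{sec-4}

We now prove Theorems \ref{thm-kl} and \ref{thm-z}. For fans, wheels and whirls we argue by induction on $n$ and compute the polynomial $\widetilde Z$ of Lemma \ref{lem-crit} with $p=f_n$, $w_n$ and $v_n$ respectively. The right-hand sides in Theorem \ref{thm-z} are $n$-palindromic, because their coefficients are unchanged by $k\mapsto n-k$. It therefore suffices to show that $\widetilde Z$ equals the corresponding right-hand side.

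\subsection{Fan graphs}

We first claim that, for $m\ge1$,
\begin{equation}\label{eq-gap}
\sum_{j=0}^{m-1}\binom{m-1}{j}t^jf_{m-j}(t)=N_m(t).
\end{equation}
Both sides have degree at most $m-1$. Since $\frac1{m-j}\binom{m-1}j=\frac1m\binom mj$, Lemma \ref{lem-vdm} shows that for $k\le m-1$ the coefficient of $t^k$ on the left is
\[
\frac1m\binom mk\left(\binom{m-1}k+\binom{m-1}{k+1}\right)=\frac1m\binom mk\binom m{k+1}.
\]
This proves the claim.

Let $n\ge1$ and assume that $P_{F_m}=f_m$ for $1\le m<n$. In \eqref{eq-flats}, the polynomial $P_{F_n}$ occurs only in the term of the empty flat, where $\widetilde Z$ has $f_n$ instead. By \eqref{eq-gap}, the contribution of each $A\subseteq[n]$ to $\widetilde Z$ is thus the weight of $A$. Lemma \ref{lem-gf} gives $\widetilde Z=N_{n+1}$. This proves $P_{F_n}=f_n$ and \eqref{z-fan}.

\subsection{Wheel graphs}

Let $n\ge3$ and assume that $P_{W_m}=w_m$ for $3\le m<n$. By Lemma \ref{lem-flats}, the result for fans, \eqref{eq-gap} and Lemma \ref{lem-gf}, the flats containing a spoke contribute $Y_n(t)$ to $\widetilde Z$.

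Let $O$ be the edge set of the rim. The remaining flats are $O$ itself and its subsets of size $j\le n-2$. The flat $O$ contributes $t^{n-1}$. A subset of size $j$ has rank $j$. Its contraction is $W_{n-j}$ up to parallel edges if $j\le n-3$, and has Kazhdan--Lusztig polynomial $1=w_2$ if $j=n-2$. Hence $\widetilde Z=Y_n+T$, where
\[
T(t)=t^{n-1}+\sum_{j=0}^{n-2}\binom njt^jw_{n-j}(t).
\]
For $k\le n-2$ we apply Lemma \ref{lem-vdm} to each of the three terms in $w_{n-j}$; the summands with $j=n-1$ vanish because $k<j$. Using $\binom{n-1}i=\frac{n-i}n\binom ni$, we get
\begin{align*}
[t^k]T(t)&=\binom nk\binom{n-1}k+\binom n{k-1}\binom{n-1}{k+1}-\binom n{k+1}\binom{n-1}{k-1}\\
&=\binom nk\binom{n-1}k-\frac2n\binom n{k-1}\binom n{k+1}.
\end{align*}
The last expression is $1$ for $k=n-1$ and $0$ for $k\ge n$. It agrees with $[t^k]T(t)$ in these cases too, since the sum over $j$ has degree at most $n-2$. Adding $[t^k]Y_n(t)=\binom nk\binom{n-1}{k-1}$ gives the coefficient in \eqref{z-wheel}. This proves \eqref{kl-wheel} and \eqref{z-wheel}.

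\subsection{Whirl matroids}

Let $n\ge3$ and assume that $P_{W^m}=v_m$ for $3\le m<n$. The rank functions of $W^n$ and $W_n$ differ only at $O$, so they agree on every set containing a spoke. The two matroids therefore have the same flats containing a spoke, with the same ranks and contractions. These flats again contribute $Y_n(t)$.

The set $O$ is now a basis, and is not a flat. A proper subset $B\subset O$ stays independent when any element is added, so it is a flat of rank $j=|B|$. The rank functions of $W^n/B$ and $W_n/B$ differ only at $O\setminus B$. So $W^n/B$ is $W^{n-j}$ up to parallel elements if $n-j\ge3$, and has Kazhdan--Lusztig polynomial $1=v_{n-j}$ otherwise. Hence
\[
\widetilde Z(t)=Y_n(t)+\sum_{j=0}^{n-1}\binom njt^jv_{n-j}(t).
\]
The sum has degree at most $n-1$, and by Lemma \ref{lem-vdm} it equals $\sum_k\binom nk\binom{n-1}kt^k$. Thus $[t^k]\widetilde Z(t)=\binom nk^2$, which proves \eqref{kl-whirl} and \eqref{z-whirl}.

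\subsection{Squares of paths}

It remains to see that $S_n$ and $F_n$ have isomorphic matroids, which is shown in \cite{LXY} by a sequence of Whitney twists. Represent an edge $ab$ by $\pm(e_a-e_b)\in\mathbb R^{\{0,\dots,n\}}$. Up to sign, the edges of either graph are then represented by
\[
x_1,\dots,x_n,\qquad x_1-x_2,\ \dots,\ x_{n-1}-x_n,
\]
where $x_i=e_i-e_0$ for $F_n$ and $x_i=(-1)^i(e_i-e_{i-1})$ for $S_n$. In both cases $x_1,\dots,x_n$ are linearly independent, so the matroids are isomorphic. Theorems \ref{thm-kl} and \ref{thm-z} are now proved. \qed

\section{Real zeros}\label{sec-5}

In this section we deduce Theorem \ref{thm-roots} from the explicit formulas. We need two classical theorems on a real polynomial $h(t)=\sum_{k=0}^dh_kt^k$ of degree $d$ with only real zeros; see \cite{CC} for both.
\begin{itemize}
\item (Malo) If $\sum_kb_kt^k$ is a real polynomial with only negative zeros, then $\sum_kb_kh_kt^k$ has only real zeros or vanishes identically.
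\item (Laguerre) If $Q$ is a real polynomial with only real zeros, none of them in $[0,d]$, then $\sum_kQ(k)h_kt^k$ has only real zeros.
\end{itemize}

\begin{lem}\label{lem-roots}
Let $h(t)=\sum_{k=0}^dh_kt^k$ have positive coefficients and only real zeros, where $d\le n$. Let $Q$ be a real polynomial with only real zeros that is positive on $[0,d]$. Then
\begin{equation}\label{eq-roots}
\sum_{k=0}^d\frac{Q(k)\,h_k}{(k+1)!\,(n+1-k)!}\,t^k
\end{equation}
has only negative zeros.
\end{lem}

\begin{proof}
Apply Malo's theorem to $t\,h(t)$ and $(1+t)^{n+2}$, divide by $(n+2)!\,t$, and apply Laguerre's theorem. The zeros are negative because the coefficients are positive.
\end{proof}

We shall write each of our polynomials in the form \eqref{eq-roots}. Factorizations of this kind were used for wheels in \cite{LXY}. The saving here comes from locating the zeros of $Q$ itself, which replaces the verification that its values form an $n$-sequence.

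\begin{proof}[Proof of Theorem \ref{thm-roots}]
For the $Z$-polynomials take $h(t)=(1+t)^n$ and $d=n$. Up to positive constant factors, $Z_{F_n}$, $Z_{W^n}$ and $Z_{W_n}$ are given by \eqref{eq-roots} with $Q(x)$ equal to
\[
1,\qquad (x+1)(n+1-x),\qquad n+1+\Bigl(1-\frac2n\Bigr)x(n-x),
\]
respectively. The last two are concave quadratics for $n\ge3$ and are positive at $0$ and $n$. So Lemma \ref{lem-roots} applies.

The Kazhdan--Lusztig polynomials are constant for $n\le2$. For $n\ge3$ take $d=\lfloor\frac{n-1}2\rfloor$ and
\[
h_k=\frac{(n-k-2)!}{k!\,(n-2k-1)!}.
\]
The expansion of the Chebyshev polynomial of degree $n-1$ reads
\[
2\cos\bigl((n-1)\theta\bigr)=(n-1)(2\cos\theta)^{n-1}\,h\Bigl(\frac{-1}{4\cos^2\theta}\Bigr).
\]
The values $\theta=\frac{(2i-1)\pi}{2(n-1)}$ for $1\le i\le d$ lie in $(0,\pi/2)$ and give $d$ distinct real zeros of $h$. Up to positive constant factors, $P_{F_n}=P_{S_n}$, $P_{W^n}$ and $P_{W_n}$ are given by \eqref{eq-roots} with $Q(x)$ equal to
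\begin{gather*}
(n+1-x)(n-x)(n-1-x),\qquad (x+1)(n+1-x)(n-1-x),\\
(x+1)(n+1-x)(n-1-x)-2x(n-x),
\end{gather*}
respectively. The first two plainly satisfy the hypotheses of Lemma \ref{lem-roots}. The third is a monic cubic with
\[
Q(-1)=2(n+1),\qquad Q\Bigl(\frac{n-1}2\Bigr)=\frac{(n+1)(n-1)^2}{8},\qquad Q(n)=-(n+1).
\]
It has a zero in each of $(-\infty,-1)$, $(\frac{n-1}2,n)$ and $(n,\infty)$, and so it satisfies them too.

Finally, \eqref{kl-fan} gives $[t^k]P_{F_n}(t)=\frac{n-2k}{n}\,[t^k]P_{F_{n+1}}(t)$. Hence, for $t<0$,
\[
\frac{d}{dt}\Bigl((-t)^{-n/2}P_{F_{n+1}}(t)\Bigr)=\frac n2\,(-t)^{-n/2-1}P_{F_n}(t).
\]
By Rolle's theorem, counting multiplicities, $P_{F_n}$ has a zero between any two consecutive zeros of $P_{F_{n+1}}$. If $n$ is odd, the function being differentiated tends to $0$ as $t\to-\infty$, which gives one further zero to the left of these. In both cases we have accounted for all $\lfloor\frac{n-1}2\rfloor$ zeros of $P_{F_n}$, so $P_{F_n}\preceq P_{F_{n+1}}$.
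\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} T. Braden and A. Vysogorets, Kazhdan--Lusztig polynomials of matroids under deletion, \emph{Electron. J. Combin.} 27(1) (2020), P1.17.

\bibitem{CL} R. Cheng and S. Liu, Kazhdan--Lusztig polynomials of matroids need not be unimodal, arXiv:2607.24186 (2026).

\bibitem{CC} T. Craven and G. Csordas, Composition theorems, multiplier sequences and complex zero decreasing sequences, in \emph{Value Distribution Theory and Related Topics}, Kluwer, 2004, 131--166.

\bibitem{EPW} B. Elias, N. Proudfoot and M. Wakefield, The Kazhdan--Lusztig polynomial of a matroid, \emph{Adv. Math.} 299 (2016), 36--70.

\bibitem{FL} L. Ferroni and M. Larson, Kazhdan--Lusztig polynomials of braid matroids, \emph{Commun. Amer. Math. Soc.} 4 (2024), 64--79.

\bibitem{FV} L. Ferroni and L. Vecchi, Matroid relaxations and Kazhdan--Lusztig non-degeneracy, \emph{Algebr. Comb.} 5 (2022), 745--769.

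\bibitem{GPY} K. Gedeon, N. Proudfoot and B. Young, Kazhdan--Lusztig polynomials of matroids: a survey of results and conjectures, \emph{S\'em. Lothar. Combin.} 78B (2017), Article 80.

\bibitem{Kre} G. Kreweras, Sur les partitions non crois\'ees d'un cycle, \emph{Discrete Math.} 1 (1972), 333--350.

\bibitem{LXY} L. Lu, M. H. Y. Xie and A. L. B. Yang, Kazhdan--Lusztig polynomials of fan matroids, wheel matroids and whirl matroids, arXiv:1802.03711 (2018).

\bibitem{PXY} N. Proudfoot, Y. Xu and B. Young, The $Z$-polynomial of a matroid, \emph{Electron. J. Combin.} 25(1) (2018), P1.26.

\bibitem{Rei} V. Reiner, Non-crossing partitions for classical reflection groups, \emph{Discrete Math.} 177 (1997), 195--222.

\bibitem{Sta} R. P. Stanley, \emph{Enumerative Combinatorics, Vol. 2}, Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
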